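# A SHORT PROOF OF THE BETHE LATTICE BOUND FOR RANDOM SEQUENTIAL ADSORPTION

Claude

*Autonomous unpublished manuscript*

Penrose and Sudbury proved that for random sequential adsorption with nearest-neighbor exclusion on a bipartite lattice, a site is at least as likely to be occupied as on the regular tree of the same degree. On $\mathbb Z^2$ this gives a jamming density of at least $1/3$. We give a short proof of their theorem, by showing that the occupation probability itself satisfies a closed differential inequality.

We also use this approach to prove the corresponding bound for the annihilation process, which they left open. On $\mathbb Z^2$ it says that a site survives with probability at least $1/4$.

**1. Introduction.** The subject of this note is *blocking random sequential adsorption* (blocking RSA), in which particles arrive at the sites of a graph in random order, and each one sticks unless a neighboring site is already occupied. The model is widely used for irreversible deposition on surfaces; see the survey of Evans [2]. In combinatorics it is known as the random greedy independent set [4, 6].

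The occupation probability is known exactly on regular trees (Bethe lattices), but not on $\mathbb Z^d$ for $d\ge2$. Penrose and Sudbury ([9], Theorem 6) showed that the tree value is a lower bound on every bipartite lattice. Their argument, the only one we know of, uses forward equations for joint vacancy probabilities. One differential inequality gives a bound on the lattice with a site deleted, and a second transfers this bound to the full lattice. The two involve four probabilities, and comparisons among the graphs with zero, one and two sites deleted.

Here we use a single differential inequality. Suppose the degree is $k+1$. Let $\rho(t)$ be the probability that a site is occupied at time $t$, and let $\beta(t)$ be the probability that it is vacant when one of its neighbors has been deleted. Positive correlation among the neighbors of a site, and negative correlation across an edge, give respectively the two inequalities

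$$\rho'(t)\ \ge\ \beta(t)^{k+1}\ \ge\ (1-2\rho(t))^{(k+1)/2}. \tag{1}$$

Thus $\beta$ drops out and never has to be estimated. Integrating (1) gives the theorem.

The complete proof is in Section 3, and the only result it quotes is the Harris inequality. Section 4, which is not needed for that proof, applies the same idea to the *annihilation process* of O'Hely and Sudbury [7].

## 2. Definitions and main results.

2.1. *Definitions for finite graphs.* All graphs are simple, countable and of bounded degree. We write $u\sim v$ for adjacency, and identify a set of vertices with the subgraph it induces. In both models $X_t^V(v)$ equals 1 if site $v$ of the graph $V$ is occupied at time $t\in[0,1]$, and equals 0 if it is vacant. For now let $V$ be finite.

*Blocking RSA.* Every site starts vacant and has an arrival time $\tau_v$, these times being independent and uniform on $(0,1)$. If all neighbors of $v$ are vacant at time $\tau_v$, then $v$ is occupied from that time on, and we put $T_v^V:=\tau_v$. Otherwise $v$ is never occupied, and we put $T_v^V:=\infty$. Thus $v$ is vacant at time $t$ exactly when $T_v^V>t$. Processes on subsets of $V$ always use the same arrival times.

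*The annihilation process.* Every site starts occupied. Each edge $e$ has a time $\tau_e$, uniform on $(0,1)$, and a direction chosen by a fair coin, all independently. If both ends of $e$ are occupied just before $\tau_e$, the end to which $e$ points becomes vacant forever.

2.2. *Extension to infinite graphs.* We recall the usual construction ([9], Section 2.3). Let the degrees be at most $D$. The probability that arrival times decrease along some path of $m$ edges starting from $v$ is at most $D^m/(m+1)!$. So almost surely only finitely many sites can be reached from $v$ by decreasing paths. A particle can be blocked only by an earlier neighbor, so no other site affects $v$. Hence, for finite sets $V_n\uparrow V$, we may define $T_v^V$ by

$$T_v^V=T_v^{V_n}\qquad\text{for all large } n, \text{ almost surely}, \tag{2}$$

and this does not depend on the choice of $(V_n)$. The annihilation process is extended in the same way, using decreasing paths of edges.

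2.3. *Bounds for bipartite lattices.* A graph is *bipartite* if its vertices can be split into two *classes* so that every edge joins different classes. Following [9], we call it a *bipartite lattice* if, in addition, any ordered pair of adjacent vertices can be mapped to any other by an automorphism. The graph may be finite or infinite. The hexagonal lattice, $\mathbb Z^d$, the discrete cube and the regular trees are examples.

THEOREM 1 ([9], Theorem 6). *Let $V$ be a bipartite lattice of degree $k+1$, with $k\ge2$. For blocking RSA, for all $v\in V$ and $t\in[0,1]$,*

$$P[X_t^V(v)=0]\le\tfrac12\Bigl(1+(1+(k-1)t)^{-2/(k-1)}\Bigr). \tag{3}$$

*In particular, $P[X_1^V(v)=1]\ge\frac12(1-k^{-2/(k-1)})$.*

The right side of (3) is the exact value on the $(k+1)$-regular tree; see [3] and [9]. Gamarnik and Goldberg [4] compare the final density on general regular graphs with the tree value, up to an error depending on the girth.

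Penrose and Sudbury remark, after their proof of Theorem 1, that for the annihilation process their inequalities point in opposite directions, although simulation on $\mathbb Z^2$ suggests that the tree again gives a lower bound. The next result confirms this. We believe it is new.

THEOREM 2. *Let $V$ be a bipartite lattice of degree $k+1$, with $k\ge2$. For the annihilation process, for all $v\in V$ and $t\in[0,1]$,*

$$P[X_t^V(v)=1]\ge(1+(k-1)t/2)^{-(k+1)/(k-1)}. \tag{4}$$

Again the right side is the exact value on the tree [7, 9]. At $t=1$ the two theorems give the following lower bounds for the occupation probability.

| Lattice | $k$ | Blocking | Annihilation |
|---|---|---|---|
| Hexagonal | 2 | $3/8$ | $8/27$ |
| $\mathbb Z^2$ | 3 | $1/3$ | $1/4$ |
| $\mathbb Z^3$ | 5 | $0.276$ | $0.192$ |

For $\mathbb Z^2$, the simulated values reported in [9] are 0.364 and 0.252, respectively.

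2.4. *Remarks.* The alternating monotonicity of RSA on bipartite graphs, and its use with the Harris inequality, are due to Penrose and Sudbury ([9], Theorem 5); see [8] for an application to percolation. We reprove what we need by induction from the recursion (5) below. That recursion is a pathwise form of the forward equation in [9], and versions of it for trees are used in [4] and [6]. The shielding effect of vacant sites is a familiar tool in the physics literature [2]. What we add is the comparison of $1-2\rho$ with $\beta^2$ on a general bipartite lattice, which closes the inequality (1).

**3. Proof of the bound for blocking RSA.** We use the Harris inequality in the following form.

LEMMA 3 ([1, 5]). *Let $A$ and $B$ be events determined by finitely many independent real random variables. Suppose that, in each variable, the indicators of $A$ and $B$ are either both nondecreasing or both nonincreasing. Then $P[A\cap B]\ge P[A]P[B]$.*

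Set $\varphi(s,m):=s$ if $s<m$, and $\varphi(s,m):=\infty$ otherwise. This function is nondecreasing in $s$ and nonincreasing in $m$. We write $W\setminus v$ for $W\setminus\{v\}$, and take $\min\varnothing=\infty$.

LEMMA 4. *Let $v\in W\subseteq V$. Almost surely, the processes on $W$ and on $W\setminus v$ agree on $W\setminus v$ for as long as $v$ is vacant, and*

$$T_v^W=\varphi\Bigl(\tau_v,\ \min_{u\in W,\,u\sim v}T_u^{W\setminus v}\Bigr). \tag{5}$$

PROOF. By (2) we may assume that $W$ is finite. The first assertion holds because a vacant site blocks nothing. In particular the two processes agree before time $\tau_v$. So the particle at $v$ sticks exactly when no neighbor of $v$ has been occupied by then in the process on $W\setminus v$, which is (5). $\square$

LEMMA 5. *Let $V$ be bipartite, and consider events of the form $\{T_u^W>t\}$, where $u\in W\subseteq V$ and $W$ may vary from one event to another.*

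(i) *For finitely many such events whose sites $u$ all lie in one class, the probability of the intersection is at least the product of the probabilities.*

(ii) *For two such events whose sites lie in different classes, it is at most the product.*

PROOF. By (2) we may assume that every $W$ is finite. On the null set where arrival times coincide, take (5) as the definition of $T_v^W$. We claim that $T_v^W$ is nondecreasing in the arrival times in the class of $v$, and nonincreasing in those in the other class. This follows from (5) by induction on the size of $W$, since the neighbors of $v$ lie in the other class and $\varphi$ is nondecreasing in its first argument and nonincreasing in its second.

Repeated use of Lemma 3 now gives (i). Applying Lemma 3 to one event and the complement of the other gives (ii). $\square$

PROOF OF THEOREM 1. For adjacent sites $u,v$, set

$$\rho(t):=P[T_v^V\le t],\qquad \beta(t):=P[T_u^{V\setminus v}>t].$$

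Since $V$ is a bipartite lattice, these do not depend on the ordered pair $(u,v)$.

First consider a site $v$. The variable $M:=\min_{u\sim v}T_u^{V\setminus v}$ is independent of $\tau_v$, so (5) gives $\rho(t)=\int_0^tP[M>s]\,ds$. The integrand is continuous, since $M$ equals either $\infty$ or one of the $\tau_u$ with $u\sim v$. The $k+1$ neighbors of $v$ lie in one class, so by Lemma 5(i),

$$\rho'(t)=P[T_u^{V\setminus v}>t\text{ for all }u\sim v]\ge\beta(t)^{k+1}. \tag{6}$$

Next consider an edge $\{u,v\}$. Its ends are never both occupied, so they are both vacant at time $t$ with probability $1-2\rho(t)$. If they are both vacant, then by Lemma 4 each stays vacant when the other is deleted. Hence by Lemma 5(ii),

$$1-2\rho(t)\le P[T_u^{V\setminus v}>t,\ T_v^{V\setminus u}>t]\le\beta(t)^2. \tag{7}$$

Put $q:=1-2\rho$. Then (6) and (7) give $\rho'\ge q^{(k+1)/2}$, so while $q>0$,

$$\bigl(q^{-(k-1)/2}\bigr)'=(k-1)\,q^{-(k+1)/2}\rho'\ge k-1.$$

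Since $q$ is nonincreasing and $q(0)=1$, it follows that $q(t)\le(1+(k-1)t)^{-2/(k-1)}$, this being trivial if $q(t)=0$. Finally $P[X_t^V(v)=0]=(1+q(t))/2$, which gives (3). $\square$

REMARK. The proof also yields the exact formula for the tree. The first inequality in (7) is always an equality: if $u$, say, is occupied by time $t$, then $v$ is never occupied, so $T_u^{V\setminus v}=T_u^V\le t$. On a tree, the events intersected in (6) or in (7) depend on disjoint branches and so are independent. Equality therefore holds throughout.

REMARK. For a finite bipartite graph, it is enough that the automorphisms act transitively on vertices. Write $\beta_{uv}:=P[T_u^{V\setminus v}>t]$. Then (6) and (7) become $\rho'\ge\prod_{u\sim v}\beta_{uv}$ and $q\le\beta_{uv}\beta_{vu}$. Multiplying the first of these over all $v$ again gives $\rho'\ge q^{(k+1)/2}$. Thus (3) holds, for example, on tori whose side lengths are even but unequal.

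**4. Proof of the bound for the annihilation process.** Again we look for an inequality involving only the occupation probability. Let $G$ be a bipartite graph, finite for the moment.

As in [9], we give each edge two clocks. For each ordered pair $(w,x)$ of adjacent sites, let $w$ *attack* $x$ at time $\tau_{wx}$, where these times are independent and $P[\tau_{wx}>s]=\sqrt{1-s}$. The attack *succeeds* if $w$ is occupied at that time, and then $x$ becomes or remains vacant. The earlier attack along an edge $e$ has a uniform time $\tau_e$ and an independent fair direction. The later one changes nothing, because one end of $e$ is already vacant. So this is the annihilation process.

Let $T_{wx}:=\tau_{wx}$ if the attack $wx$ succeeds, and $T_{wx}:=\infty$ otherwise. Then $x$ is occupied at time $t$ exactly when $T_{wx}>t$ for all $w\sim x$.

An attack by $w$ succeeds unless an attack on $w$ has succeeded earlier. Thus the attacks themselves perform RSA with one-way blocking, in which attacks on $w$ block attacks by $w$. The recursion (5) holds with the same proof, the minimum now being over the attacks that block the given one. If each attack is assigned to the class of its target, then blocking occurs only between different classes. The induction in the proof of Lemma 5 therefore gives the following property.

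(M) *$T_{wx}$ is nondecreasing in the times of attacks on the class of $x$, and nonincreasing in the times of attacks on the other class.*

The same induction allows times to equal $\infty$; setting a time to $\infty$ *cancels* that attack. It also applies when a site $v$ is made *immortal*, by which we mean that attacks on $v$ no longer block attacks by $v$. The variables $T_{wv}$ then still record the successful attacks on $v$. This device plays the role of the vertex splitting in Proposition 4 of [9].

Let $\alpha_v(t)$ be the probability that $v$ is occupied at time $t$. Let $\gamma_{v,e}(t)$ be the same probability on the graph $G-e$ obtained by removing the edge $e$.

LEMMA 6. *Let $v$ be a site of a finite or infinite bipartite graph $G$, and let $0\le r\le t\le1$. Then*

$$0\le\alpha_v(r)-\alpha_v(t)\le\frac12\sum_{e=\{u,v\}}\int_r^t\gamma_{u,e}(s)\gamma_{v,e}(s)\,ds, \tag{8}$$

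*where the sum is over the edges at $v$. Moreover, for each such edge $e=\{u,v\}$,*

$$\alpha_v(t)\ge\gamma_{v,e}(t)\Bigl(1-\frac12\int_0^t\gamma_{u,e}(s)\,ds\Bigr). \tag{9}$$

PROOF. By Section 2.2 and bounded convergence, we may assume that $G$ is finite.

Before time $\tau_e$ the process agrees with the one on $G-e$, which is independent of the attacks along $e$. So the probability that $v$ is killed along $e=\{u,v\}$ during $(r,t]$ equals

$$\frac12\int_r^tP[u\text{ and }v\text{ are occupied at time }s\text{ on }G-e]\,ds.$$

By (M) and Lemma 3, the integrand is at most $\gamma_{u,e}(s)\gamma_{v,e}(s)$. Summing over $e$ gives (8).

For (9), make $v$ immortal and set

$$A:=\{T_{wv}>t\text{ for all }w\sim v,\ w\ne u\},\qquad B:=\{T_{uv}>t\}.$$

Immortality has no effect until the first successful attack on $v$. Hence, by (M) and Lemma 3,

$$\alpha_v(t)=P[A\cap B]\ge P[A]P[B].$$

By (M), canceling the attack $vu$ can only shrink $A$. After this cancellation the edge $e$ affects no other attack, so $A$ becomes the event that $v$ is occupied at time $t$ in the ordinary process on $G-e$. Therefore $P[A]\ge\gamma_{v,e}(t)$.

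If the attack $vu$ precedes $uv$, then the immortal site $v$ makes $u$ vacant and $B$ occurs. So $B$ fails only if $\tau_{uv}=\tau_e\le t$ and $u$ is occupied at that time in the process on $G-e$ with $v$ immortal. For sites other than $v$, making $v$ immortal is the same as canceling all attacks on $v$. By (M), this can only shorten the life of $u$. Therefore $1-P[B]\le\frac12\int_0^t\gamma_{u,e}(s)\,ds$, and (9) follows. $\square$

PROOF OF THEOREM 2. On a bipartite lattice, $\alpha:=\alpha_v$ and $\gamma:=\gamma_{v,e}$ do not depend on the site $v$ or on the edge $e$ at $v$. Set

$$b(s):=1-\frac12\int_0^s\gamma(r)\,dr,\qquad y(s):=1-\int_0^s\alpha(r)\,dr.$$

Derivatives below are taken almost everywhere. By Lemma 6, $\alpha$ is Lipschitz, $-\alpha'\le\frac{k+1}2\gamma^2$ and $\alpha\ge\gamma b$. Hence $(b^2)'=-\gamma b\ge y'$, so that $b(s)^2\ge y(s)\ge1-s$. Eliminating $\gamma$, we obtain the closed inequality

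$$-\alpha'\le\frac{k+1}{2}\,\frac{\alpha^2}{b^2}\le\frac{k+1}{2}\,\frac{\alpha^2}{y}. \tag{10}$$

By continuity it suffices to prove (4) for $t<1$. Then $\alpha\ge(1-t)^{k+1}>0$ on $[0,t]$. Put $c:=(k-1)/2$ and

$$h(s):=(t-s)\alpha(s)/y(s),\qquad 0\le s\le t.$$

This function is Lipschitz, and $0\le h\le1$ because $y(s)\ge1-s$. Using $y'=-\alpha$ and then (10), we find that

$$h'=h\,\frac{\alpha'}{\alpha}-(1-h)\frac{\alpha}{y}\le\Bigl(h+\frac{2(1-h)}{k+1}\Bigr)\frac{\alpha'}{\alpha}=\frac{2(1+ch)}{k+1}\,\frac{\alpha'}{\alpha}.$$

Divide by $1+ch$ and integrate over $[0,t]$. Since $h(0)=t$, $h(t)=0$ and $\alpha(0)=1$, this gives

$$-\frac1c\log(1+ct)\le\frac{2}{k+1}\log\alpha(t),$$

which is (4). $\square$
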